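\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}

\title{Optimal worst-case updates in search trees of near-optimal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been known since 1999 that keeping a binary search tree at height $\lceil\log_2(n+1)+1/f(n)\rceil$ costs $\Theta(f(n))$ amortised restructuring per update, but the worst-case cost remained undetermined. We prove that it is the same. Our algorithm is deterministic, and each of its updates changes $\calO(f(n))$ pointers of the tree and takes time $\calO(f(n)+\log n)$. Both bounds are optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

The height of a binary search tree is the cost of its slowest search. With $n$ keys, it is at least $\lceil\log(n+1)\rceil$, all logarithms being binary. AVL trees~\cite{AVL62} and red-black trees~\cite{GS78} stay within a constant factor of this bound under insertions and deletions. A long line of work asks how much closer one can stay, and at what price.

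Maurer, Ottmann and Six~\cite{MOS76} brought the factor down to $1+\varepsilon$. Andersson~\cite{A89}, and then Andersson and Lai~\cite{AL90,AL91}, replaced it by a small additive term. Finally, Fagerberg~\cite{F96,F99} determined the amortised price of every such term: height $\lceil\log(n+1)+1/f(n)\rceil$ can be maintained with $\calO(f(n))$ amortised work per update, and not with less.

Much less is known when every single update must be cheap. Table~\ref{table} shows two gaps in the worst-case results known to us:
\begin{enumerate}[label=$\mathsf{G}_\arabic*$:]
\item in time $\calO(f(n))$, with $f(n)=\Omega(\log n)$, the best additive term is of order $\min\{1/\sqrt{f(n)},\log(n)/f(n)\}$~\cite{F96}, whereas the lower bound only excludes terms below $1/f(n)$;
\item with a constant number of pointer changes per update, the best height is $(1+\varepsilon)\log n$~\cite{AIKO90}; height $\log n+\calO(t)$ has been obtained, for insertions, at a cost proportional to the $t$-times iterated logarithm $\log^{(t)}n$~\cite{GILMN18}.
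\end{enumerate}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
Algorithm & Height & Pointer changes & Time & Worst-case\\
\hline
AVL~\cite{AVL62} & $1.44\,H$ & $\calO(\log n)$ & $\calO(\log n)$ & yes\\
Red-black~\cite{GS78,T83} & $2H$ & $\calO(1)$ & $\calO(\log n)$ & yes\\
Andersson et al.~\cite{AIKO90} & $\lceil(1+\varepsilon)H\rceil$ & $\calO(1)$ & $\calO(\log n)$ & yes\\
Golin et al.~\cite{GILMN18} & $H+\calO(t)$ & $\calO(\log^{(t)}n)$ & $\calO(\log n)$ & insertions\\
Fagerberg~\cite{F96} & $\lceil H+\calO(1/\sqrt{\log n})\rceil$ & $\calO(\log n)$ & $\calO(\log n)$ & yes\\
Fagerberg~\cite{F99} & $\lceil H+1/f(n)\rceil$ & $\calO(f(n))$ & $\calO(f(n)+\log n)$ & no\\
\hline
This article & $\lceil H+1/f(n)\rceil$ & $\calO(f(n))$ & $\calO(f(n)+\log n)$ & yes\\
\hline
\end{tabular}
\caption{Height and cost per update, where $H=\log(n+1)$ and where $\varepsilon$ and $t$ are fixed. Times include the search for the key.}
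\label{table}
\end{table}

In this article, we close both gaps. Let $f$ be a non-decreasing function with positive integer values, computable in time $\calO(f(n)+\log n)$, and such that $f(2n+1)\leqslant c\,f(n)$ for some constant $c$. We prove the following results, whose hidden constants depend only on $c$.
\begin{enumerate}[label=$\mathsf{R}_\arabic*$:]
\item Starting from the empty tree, a deterministic algorithm maintains a binary search tree of height at most $\lceil\log(n+1)+1/f(n)\rceil$ in space $\calO(n)$. In the worst case, an insertion or deletion changes $\calO(f(n))$ pointers of the tree and takes time $\calO(f(n)+\log n)$.
\item If $f(n)\leqslant n$ for large $n$, every algorithm that maintains this height changes $\Omega(f(n))$ pointers in some update, for infinitely many $n$.
\end{enumerate}

Result $\mathsf{R}_1$ is our contribution. For instance, logarithmic worst-case time now buys an additive term $1/\log n$, and $\calO(1/\varepsilon)$ pointer changes per update suffice for height $\lceil\log(n+1)+\varepsilon\rceil$. Result $\mathsf{R}_2$ is essentially Fagerberg's~\cite{F96}. Since locating a key takes $\Omega(\log n)$ comparisons, both bounds of $\mathsf{R}_1$ are optimal.\footnote{Two stronger statements are not claimed. Our pointer changes need not be rotations. Moreover, the term $\log n$ pays for bookkeeping as well as for the search, so we do not obtain time $\calO(f(n))$ when $f(n)=o(\log n)$ and the position of the update is given.}

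The proof comes in three steps. In Section~\ref{sec:sota}, we relate search trees to integer addresses and prove $\mathsf{R}_2$ for our cost measure. In Section~\ref{sec:ins}, we maintain very dense addresses under insertions. In Section~\ref{sec:upd}, we add deletions and obtain $\mathsf{R}_1$.

\section{Background}\label{sec:sota}

\subsection{Preliminaries}

Each node of a binary search tree holds one key, which it keeps for good, and two pointers to its children, which may be \emph{null}. We identify nodes with their keys. The \emph{height} of a tree is the largest number of keys on a downward path. An update \emph{rewires} a key when it changes its left or right child, and we measure restructuring by the number of rewired keys.

Running times refer to a random-access machine with words of logarithmic size, on which keys can only be compared. Our algorithm stores auxiliary data, whose time and space we count. However, there is only one search tree, and it holds exactly the current keys.

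It is convenient to add a dummy key $-\infty$, which is never stored in the tree. Each of the $n+1$ keys is then followed, in symmetric order, by one null child.

\subsection{Addresses and the trees they induce}\label{sec:addr}

A \emph{segment} is a set $\{i2^h,\ldots,(i+1)2^h-1\}$ of integers, and $2^h$ is its \emph{length}. Assume that keys have been given integer \emph{addresses}, in increasing order. A segment \emph{contains} the keys whose addresses belong to it. It is a \emph{fork} if both its halves contain keys, and its \emph{label} is then the smallest key of its right half.

Each segment $I$ induces a tree $\calT(I)$, in the manner of Patricia tries~\cite{M68}:
\begin{itemize}[itemsep=0pt]
\item if $I$ contains at most one key, $\calT(I)$ is empty;
\item if $I$ is a fork with halves $I_1$ and $I_2$, the root of $\calT(I)$ is the label of $I$, and its sub-trees are $\calT(I_1)$ and $\calT(I_2)$;
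\item otherwise, $\calT(I)$ is the tree induced by the half that contains the keys.
\end{itemize}
By induction, $\calT(I)$ is a binary search tree of height at most $\log|I|$, which holds all keys of $I$ but the smallest. It does not change when the contents of $I$ are translated to another segment of the same length.

We shall also need the following \emph{cutting property}, where a key that belongs to no tree is deemed to have no children.
\begin{quote}
Let $J\subseteq I$ be segments, and let $\calT'$ be the tree induced by $I$ once the keys of $J$ have been erased. Replacing $\calT(I)$ by the two trees $\calT'$ and $\calT(J)$, or conversely, rewires at most four keys.
\end{quote}
This is clear if $J$ or $I\setminus J$ contains no key. Otherwise, let $F$ be the smallest segment that includes $J$ and contains a key outside $J$. It is a fork, one of whose sub-trees is $\calT(J)$. Erasing the keys of $J$ removes $F$, whose other sub-tree takes its place, and preserves all other forks not included in $J$. Among these, the only one whose label can change is the fork $F'$, if any, labelled by the smallest key of $J$. In that case, $J$ lies in the left half of $F$, and $F'$ inherits the label of $F$. Hence only the labels of $F$, of $F'$ and of their parents can be rewired.

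\subsection{Lower bound}\label{sec:lower}

We now prove $\mathsf{R}_2$. The rest of the article does not depend on this section.

Consider a tree of height at most $h$ with $n$ keys, and set $\Delta=2^h-(n+1)$. Let $q\geqslant0$ be an integer such that $(16q+28)\Delta<2^h$. We claim that some insertion must rewire more than $q$ keys if the height is to remain at most $h$.

Give each key $y$ the address $a(y)$ obtained by writing in binary the path to the null child that follows $y$, and padding it with zeros to $h$ digits. Thus $\Delta$ addresses of $[0,2^h)$ are \emph{free}. We also put a fictitious key, which never moves, at each integer outside $[0,2^h)$.

Call an interval \emph{sparse} if a fraction at least $1/(8q+14)$ of its addresses is free. A minimal family of sparse intervals with the same union as all of them covers each address at most twice. This union has therefore at most $(16q+28)\Delta<2^h$ elements, and some non-fictitious key $x$ lies in no sparse interval.

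Insert a key just after $x$, and assume that at most $q$ keys are rewired and that the height remains at most $h$. Let $a'$ denote the new addresses, and set $\sigma=a'-a$. Since $a'$ is increasing, any two old keys $y<y'$ satisfy
\begin{equation}\label{eq:shift}
\sigma(y')-\sigma(y)\geqslant-(\text{number of free addresses between $a(y)$ and $a(y')$}),
\end{equation}
and the inequality is strict if the new key lies between them.

For $0\leqslant j\leqslant h$, let $W_j$ consist of the segment of length $2^j$ that contains $x$ and of the $2q+3$ such segments on either side. As $W_j$ is not sparse, it has fewer than $2^{j-1}$ free addresses. So, if $j\geqslant1$, each of its non-fictitious segments is the address range of a sub-tree with more than $2^{j-1}$ null children, hence of height $j$.

Among the $q+1$ leftmost segments of $W_j$, choose one that is fictitious or whose sub-tree has no rewired key; for $j=0$, any of them will do. Let $u_j$ be the key at its first address. Choose $v_j$ likewise among the $q+1$ rightmost segments. An intact sub-tree of height $j$ lies at most $h-j$ edges below the new root, so the new address of its first null child is a multiple of $2^j$. It follows that $2^j$ divides $\sigma(u_j)$ and $\sigma(v_j)$. Moreover, our choice of segments ensures that $u_{j+1}<u_j<x<v_j<v_{j+1}$.

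Let us prove that $\sigma(v_j)-\sigma(u_j)\geqslant2^j$. For $j=0$, this follows from~\eqref{eq:shift}, because $W_0$ has no free address. If it holds for $j$, applying~\eqref{eq:shift} to $u_{j+1}<u_j$ and to $v_j<v_{j+1}$ gives $\sigma(v_{j+1})-\sigma(u_{j+1})>2^j-2^j=0$, and this difference is a multiple of $2^{j+1}$. But $u_h$ and $v_h$ are fictitious, so that $\sigma(u_h)=\sigma(v_h)=0$. This contradiction proves our claim.

Finally, let $h$ be large and set $k=f(2^{h-1})\leqslant2^{h-1}$. We may assume that $k\geqslant4$, since otherwise there is nothing to prove. For $n=\lfloor2^h(1-1/k)\rfloor-2$, we have $k\leqslant f(n)\leqslant ck$, and the height allowed with $n$ or $n+1$ keys is at most $h$. Since $\Delta\leqslant2^{h+1}/k$, some insertion rewires at least $k/32-2$ keys, which proves $\mathsf{R}_2$.

\section{Worst-case insertions}\label{sec:ins}

\subsection{Overview and complexity analysis}\label{sec:ins-overview}

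By Section~\ref{sec:addr}, dense addresses yield a low tree, and moving the contents of a segment is cheap whatever its length. We therefore design a structure, called a \emph{scaffold}, that maintains dense addresses by means of such moves.

Throughout the article, we set $D=192$ and $S=10D$; we made no attempt to minimise these constants. A scaffold has two integer parameters $M\geqslant1$ and $K\geqslant12S$. It stores a list of \emph{entries}, with increasing non-negative addresses. It starts with $M$ entries and accepts up to $M$ insertions, each of which creates an entry just after a given one. We will prove that:
\begin{enumerate}
\item between insertions, if there are $m$ entries, all addresses are smaller than $m(1+13S/K)$;\label{st:dense}
\item an insertion changes existing addresses only through at most $48K$ \emph{slides}, each of which moves the contents of a segment into an empty segment of the same length and preserves the order of the entries.\label{st:slides}
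\end{enumerate}

Sliding gaps along a level of a tree goes back to~\cite{MOS76}, and making gaps rarer on higher levels is in the spirit of the amortised algorithms of~\cite{AL91,F99}. Here, one gap of level $j+1$ yields eight gaps of level $j$, and it travels only twice as far. Thus the work needed on a level decreases geometrically with that level.

The difficulty is that many gaps can run out at nearly the same time. To prevent this, each region of a level passes half of the working time it receives to the region above, \emph{before} it spends any gap. A potential argument will show that the region above then always refills it in time. Regions that grow too large are split gradually, as is customary in worst-case data structures~\cite{LO88,AT07}.

\subsection{Cells, slides and fills}

A scaffold is a plane forest whose nodes are called \emph{cells} and have levels $0,\ldots,L$. The cells of level $j$, from left to right, form \emph{row} $j$. The roots form row $L$, which is infinite to the right.

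A cell is either a \emph{hole}, which has no children, or a \emph{filled} cell. A filled cell of level $j\geqslant1$ has exactly eight children, of level $j-1$. The filled cells of level $0$ are the entries.

The roots span the successive segments of length $8^L$, starting from $0$, and the children of a cell span the successive eighths of its segment. The address of an entry is the only element of its segment.

We modify a scaffold by two operations.
\begin{itemize}[itemsep=0pt]
\item A \emph{slide} exchanges a hole with its left neighbour in its row. That neighbour may have another parent, and takes its descendants along.
\item A \emph{fill} turns a hole into a filled cell. On level $0$, this creates an entry. On level $j\geqslant1$, it creates eight holes in row $j-1$.
\end{itemize}
A slide in row $j$ preserves the order of the filled cells of that row, and leaves every other row unchanged as a list. Hence it acts on addresses as described in statement~\ref{st:slides}. A fill changes no address.

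\subsection{Blocks and invariants}\label{sec:blocks}

Each row is divided into intervals called \emph{blocks}. Row $L$ is a single block, the \emph{top block}, and all other blocks are \emph{ordinary}. The \emph{weight} of a block is its number of filled cells.

An ordinary block $X$ of row $j$ consists of all children of certain cells, which form its \emph{support}. These are consecutive among the filled cells of row $j+1$, and belong to a single block, the \emph{parent} of $X$. Thus blocks form a tree. Slides will never cross the boundary of a block, so they preserve this tree and all supports.

Each block ends with a run of holes, its \emph{reserve}; the reserve of the top block is infinite. A block may also contain one \emph{travelling} hole. Finally, an ordinary block may be \emph{splitting}. Its filled cells are then divided into a \emph{left part} and a \emph{right part}, separated by a possibly empty run of holes, the \emph{deposit}. There are no other holes. Up to its travelling hole, a splitting block looks as follows:
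\[
\underbrace{\bullet\bullet\bullet\cdots\bullet\bullet\,\bullet}_{\text{left part}}\;\;
\underbrace{\circ\cdots\circ}_{\text{deposit}}\;\;
\underbrace{\bullet\bullet\bullet\cdots\bullet\bullet\,\bullet}_{\text{right part}}\;\;
\underbrace{\circ\cdots\circ}_{\text{reserve}}.
\]

Set $G_j=2^jK$. Every ordinary block of row $j$ will satisfy two invariants:
\begin{enumerate}[label=$\mathsf{I}_\arabic*$:,itemsep=0pt]
\item its weight lies between $G_j$ and $3G_j+S+7$;
\item its reserve has between $1$ and $S+7$ holes, and its deposit has at most $S+7$ holes.
\end{enumerate}
Such a block has at most $3S$ holes, and at most $4G_j$ cells. Consequently, each child of a block of row $j$ has a support of size between $G_j/16$ and $G_j/4$.

\paragraph{Construction.} We build the initial scaffold row by row, starting from the $M$ entries. If row $j$ has fewer than $3G_j$ filled cells, we set $L=j$, append the infinite reserve and stop.

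Otherwise, we repeatedly cut off the shortest prefix that has at least $G_j$ cells and, if $j\geqslant1$, is a union of supports. Leftover cells join the last group. Each group has weight in $[G_j,3G_j)$. We make it a block by appending between $S$ and $S+7$ holes, so that its size is a multiple of $8$. We then give a parent to every eight successive cells. The number of filled cells drops by a factor at least $4$ from one row to the next, so this creates $\calO(M)$ cells outside the infinite reserve, and $L=\calO(\log M)$.

\paragraph{Density.} Let us draw some consequences of the invariants. Let $w_j$ be the number of filled cells of row $j$, and let $E=8^Lw_L$ be the total length spanned by the filled roots. We have $8^jw_j\leqslant E$, and each row $j<L$ has at most $3Sw_j/G_j$ holes. An address spanned by a filled root belongs to an entry or to a hole of level $j<L$. With $m$ entries, we obtain
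\[
E\leqslant m+\sum_{j<L}\frac{3S}{2^jK}\,8^jw_j\leqslant m+\frac{6S}{K}E .
\]
As $K\geqslant12S$, this gives $E\leqslant2m$, and then $E\leqslant m(1+12S/K)$.

Initially, $M\leqslant E<3G_L8^L$, and at all times $E\leqslant2m\leqslant4M$. The weight of the top block thus remains smaller than $12G_L$. It follows that \emph{every block of row $j$ has at most $12G_j$ cells to the left of its reserve, and at most $16\cdot12=D$ children}.

If $L\geqslant1$, we have $w_{L-1}\geqslant3K$, so that $8^L\leqslant8E/(3K)\leqslant6m/K$. At most one hole of row $L$ precedes a filled root, hence all addresses are smaller than $E+8^L\leqslant m(1+13S/K)$. If $L=0$, no hole will be travelling between insertions, and the addresses are $0,\ldots,m-1$. Thus the invariants imply statement~\ref{st:dense}.

\subsection{Insertion}\label{sec:insertion}

The \emph{deficit} of an ordinary block $X$ whose reserve has $s$ holes is $\delta(X)=\max\{0,S-s\}$.

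A \emph{trip} to a filled cell $z$ of a block consists in taking the leftmost hole of the reserve, which becomes the travelling hole, and sliding it until $z$ is its left neighbour. Other blocks will affect the list of cells of a block only by appending holes to its reserve. Hence a trip in row $j$ takes at most $12G_j$ slides, even if it is spread over many insertions.

Blocks act only when they receive a \emph{pulse}. A block $Y$ of row $j$ groups its pulses in \emph{cycles} of $2^{j+1}$ pulses. On the first pulse of a cycle, it makes two decisions.
\begin{enumerate}[label=(\alph*)]
\item If $j\geqslant1$, it chooses a child with deficit at least $8$, if there is one; the last cell of the support of that child is the \emph{target} of the cycle. If $j=0$, the target is the entry after which we are inserting.
\item If $Y$ is ordinary, is not splitting, and has weight at least $3G_j$, it starts splitting. Its left part is the shortest prefix of at least $G_j$ filled cells that, if $j\geqslant1$, is a union of supports.
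\end{enumerate}
Each of the first $2^j$ pulses of the cycle is passed on to the parent of $Y$, or discarded if $Y$ is the top block. Each of the last $2^j$ pulses advances the following two tasks, in this order, by up to $24K$ slides. This suffices, since they take at most $24G_j$ slides altogether.
\begin{enumerate}[label=(\alph*),resume]
\item If there is a target, $Y$ makes a trip to it and fills the hole. If $Y$ is splitting, the new cell joins the same part as the target. If $j\geqslant1$, it also joins the support of the chosen child, whose reserve thereby gains eight holes.
\item If $Y$ is splitting, it makes a trip to the last cell of its left part, and adds the hole to its deposit. This task is skipped when the deposit already has at least $S$ holes and task~(c) has just enlarged the left part.
\end{enumerate}
The last pulse of the cycle ends with a test.
\begin{enumerate}[label=(\alph*),resume]
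\item If the deposit has at least $S$ holes, and if the left part and the deposit have together a multiple of $8$ cells, these cells are \emph{cut off}. They become a new block, whose reserve is the former deposit. What remains is still called $Y$. Both blocks are now between cycles, and neither is splitting.
\end{enumerate}

The divisibility condition ensures that a cut divides the support of $Y$ into two supports. Each child of $Y$ has its support in one part, so it has a well-defined parent after the cut. Moreover, $Y$ keeps its reserve and the last cell of its support. Hence the cut does not disturb a task of the parent of $Y$.

To insert an entry after an entry $z$, we send two pulses to the block that contains $z$. This block runs one full cycle, whose task~(c) creates the new entry. The first pulse climbs the tree of blocks until it is used or discarded. Therefore at most two blocks perform slides, which proves statement~\ref{st:slides}.

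\subsection{Verifying the invariants}

We argue by induction over the elementary actions of the algorithm. The consequences drawn in Section~\ref{sec:blocks} may thus be used for all earlier moments.

\paragraph{Weights and deposits.} The weight of a block grows by at most one per cycle. So a block whose weight was smaller than $3G_j$ starts splitting with weight exactly $3G_j$, and both its parts then have weight in $[G_j,2G_j]$.

After $S$ cycles, its deposit has $S$ holes. Each further cycle adds exactly one cell to the union of the left part and the deposit, by the rule of task~(d). The cut thus occurs after at most $S+7$ cycles, with a deposit of at most $S+7$ holes. Both resulting blocks have weight between $G_j$ and $2G_j+S+7<3G_j$. This proves $\mathsf{I}_1$ and the bound on deposits.

\paragraph{Reserves are not too large.} The reserve of an ordinary block starts with at most $S+7$ holes. It grows only through task~(c) of its parent, which chose it when it had at most $S-8$ holes. The parent completes that task before it chooses again or is cut. Hence the reserve never exceeds $S+7$ holes.

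\paragraph{Reserves are never empty.} Give each ordinary block $X$ of row $j$ a \emph{credit} $\rho(X)$. It is $0$ between cycles, increases by $2^{1-j}$ when $X$ passes a pulse on, and decreases by $1$ when a hole leaves the reserve of $X$. The credit reaches $2$ before the at most two trips of a cycle start, so $0\leqslant\rho(X)\leqslant2$.

Set $\psi(X)=\delta(X)+\rho(X)$. This non-negative quantity increases only when $X$ passes a pulse on. It is $0$ for a block of the initial scaffold, and for a block that has just been cut off.

For a block $Y$ of row $j\geqslant1$, let $\Psi(Y)$ be the sum of $\psi(X)$ over its children $X$. This sum increases only when $Y$ receives a pulse, and then by $2^{2-j}$. During a cycle of $Y$, these increases add up to
\[
2^{j+1}\cdot2^{2-j}=8 .
\]

We claim that $\Psi(Y)\leqslant9D+8$ whenever $Y$ is between cycles. This holds initially. Consider a cycle, and let $\Psi_0\leqslant9D+8$ be the value of $\Psi(Y)$ just before its first pulse is sent.
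\begin{itemize}[itemsep=0pt]
\item If $Y$ chooses no child, all its children have deficit at most $7$. Then $\Psi_0\leqslant9D$, and the cycle ends with $\Psi(Y)\leqslant9D+8$.
\item If $Y$ chooses a child, the deficit of that child remains at least $8$ until task~(c) decreases it by $8$. The cycle then ends with $\Psi(Y)\leqslant\Psi_0$.
\end{itemize}
Finally, a cut of $Y$ occurs at the end of a cycle, and merely distributes the non-negative terms of $\Psi(Y)$ between two blocks. The claim follows.

Consequently, $\Psi(Y)\leqslant9D+16$ at all times, and every deficit is at most $9D+16<S$. No reserve is ever empty, which completes the proof of $\mathsf{I}_2$, and hence of statements~\ref{st:dense} and~\ref{st:slides}.

\section{Worst-case insertions and deletions}\label{sec:upd}

\subsection{Overview and complexity analysis}

We now store keys in the entries of scaffolds. A deletion merely empties an entry, and the scaffold is renewed in the background before such entries become numerous. This is the classical combination of weak deletions and global rebuilding~\cite{O83,STK16}.

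However, we do not build a second search tree. Keys migrate from the old scaffold to the new one in increasing order, and the tree is induced by both scaffolds together. To lose almost no room at their junction, we cut them into $\calO(f(n))$ pieces, which we reassemble after every update.

We will prove that, for some integer $C$ that depends only on $c$:
\begin{enumerate}\setcounter{enumi}{2}
\item after each update, the tree has height at most $\lceil\log(n+1)+C/f(n)\rceil$;\label{st:height}
\item each update rewires $\calO(f(n))$ keys;\label{st:rewire}
\item each update takes time $\calO(f(n)+\log n)$, and the space used is $\calO(n)$.\label{st:time}
\end{enumerate}
The function $Cf$ satisfies our assumptions with the same constant $c$. Running the algorithm with $Cf$ instead of $f$ therefore proves $\mathsf{R}_1$.

\subsection{Phases}\label{sec:phases}

Updates are grouped in \emph{phases}. If a phase starts with $N$ keys, counting $-\infty$, we set
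\[
K=12S\,f(N-1),\qquad P=\lceil N/K\rceil,\qquad \ell=\max\{0,\lfloor\log(N/K)\rfloor\},
\]
and the phase lasts $2P$ updates.

During the phase, $n+1$ stays between $N/3$ and $3N$: either $N\leqslant K$ and there are two updates, or $N>K$ and there are at most $4N/K$ updates. Hence $K=\Theta(f(n))$. For the same reason, the parameters $N'$, $K'$ and $P'$ of the previous phase satisfy $N/3\leqslant N'\leqslant3N$ and $K'=\Theta(K)$.

At the start of a phase, all keys lie in one scaffold, called \emph{old}, with parameters $4N'$ and $K'$. For the first phase, we take $N'=1$, $K'=K$ and $P'=P$, and we put $-\infty$ in the first entry.

To insert a key, we find its predecessor by searching the tree. We insert an entry just after that of the predecessor, in whichever scaffold holds it, and put the key there. To delete a key, we empty its entry. Each update is followed by some background work.
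\begin{itemize}
\item During the first $P$ updates, we build a \emph{new} scaffold with parameters $4N$ and $K$, whose entries are all \emph{unused}. We also release the scaffold discarded by the previous phase. This work is spread evenly over the $P$ updates.
\item After each of the last $P$ updates, we scan the next $24K$ entries of the old scaffold, from left to right, or all those that remain. Each key we meet is removed from its entry and put in the first unused entry of the new scaffold.
\end{itemize}

Keys remain sorted in each scaffold, and those of the new scaffold are smaller than those of the old one. Unused entries always form a suffix of their scaffold. An entry inserted in the old scaffold follows a key, so it lies in the part not yet scanned.

The capacities suffice. At most $N+2P\leqslant4N$ keys migrate. The new scaffold receives at most $P\leqslant N$ insertions in this phase, and at most $N+2$ in the next one, hence at most $4N$ in all. For the same reason, the old scaffold never has more than $8N'\leqslant24KP$ entries. The scan is thus complete at the end of the phase, when we discard the old scaffold.

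\subsection{Assembling the tree: Verifying statements~\ref{st:height} and~\ref{st:rewire}}

A \emph{piece} is a segment of length $2^\ell$, in either scaffold, that contains a key. Let $p$ be the number of pieces. We place them side by side, in the order of their keys, on the addresses $0,\ldots,p2^\ell-1$. Our search tree is the tree induced by the smallest segment that includes these addresses. It holds all keys but $-\infty$, and its height is at most $\lceil\log(p2^\ell)\rceil$.

\paragraph{Height.} If $\ell=0$, then $p=n+1$ and the height is optimal. In this case $N<2K$, so that $p=\calO(K)$.

Assume now that $\ell\geqslant1$, and so $N\geqslant2K$. In each scaffold that holds keys, consider the interval of addresses from its first key to its last key. Entries emptied by the scan lie before this interval, and unused entries lie after it. An address of the interval that holds no key is thus of one of two kinds.
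\begin{itemize}[itemsep=0pt]
\item It belongs to no entry. By statement~\ref{st:dense}, there are $\calO(N/K)$ such addresses.
\item Its key was deleted during this phase or the previous one. There are at most $2P+2P'=\calO(N/K)$ such addresses.
\end{itemize}
The two intervals have total length $n+1+\calO(N/K)$, and an interval of length $\Lambda$ meets at most $\Lambda/2^\ell+2$ pieces. Since $2^\ell\leqslant N/K$, we get
\[
p\,2^\ell\leqslant n+1+\calO(N/K)=(n+1)\bigl(1+\calO(1/f(n))\bigr).
\]
This proves statement~\ref{st:height}. As $2^\ell>N/(2K)$, it also shows that $p=\calO(K)$.

\paragraph{Rewired keys.} The \emph{crown} is the set of the smallest keys of the $p$ pieces. A key outside the crown has the same children in the search tree as in the tree $\calT(I)$ of its piece $I$.

We count all keys of the crown, before and after the update, as rewired; there are $\calO(K)$ of them. When a new phase changes $\ell$, only keys of the crowns for the two values of $\ell$ are affected, and there are again $\calO(K)$ of them. It remains to count the keys rewired in the forest formed by the trees of the pieces.

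By statement~\ref{st:slides} and Section~\ref{sec:phases}, an update acts on this forest through $\calO(K)$ slides and $\calO(K)$ additions or removals of single keys. By the cutting property, adding or removing a key rewires at most four keys. A slide of a segment longer than $2^\ell$ translates whole pieces, and does not change the forest. A slide of any other segment $J$ cuts $\calT(J)$ out of one segment of length $2^\ell$ and attaches it to one such segment, so it rewires at most eight keys. This proves statement~\ref{st:rewire}.

\subsection{Implementation: Verifying statement~\ref{st:time}}

\paragraph{Scaffolds.} Consider a scaffold with parameters $M$ and $K$. Only the first $w_L+1\leqslant4M/8^L+1$ cells of row $L$ ever move or get filled. We allocate $2^r$ cells of that row, where $2^r$ is the least power of two that is at least $4M/8^L+2$. As $8^L\leqslant2M$, they span $\calO(M)$ addresses. Row $j$ has $\calO(M/8^j)$ cells, so the scaffold takes space $\calO(M)$, and it is built or released in time $\calO(M)$. The first half of a phase thus costs $\calO(N/P)=\calO(K)$ background time per update.

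Rows are doubly linked lists, and cells know their parents. Keys and their entries point to each other, and each entry points to its block. A block stores its parent, its children, its weight and size, the ends of its reserve and of its support, and the state of its cycle and of its splitting.

Slides and fills then take constant time. So do the decisions and cuts of a block of row $j\geqslant1$, which has at most $D$ children. In row $0$, they take time $\calO(K)$, by scanning the block. An insertion sends pulses to at most one block per row, so it takes time $\calO(K+\log M)$.

\paragraph{Induced trees.} We join each filled cell to its eight children by a perfect binary tree, and we put another perfect binary tree above the $2^r$ roots. This yields a binary tree $\calB$, with parent pointers, whose vertices are segments.

Each vertex $I$ records its smallest key and the root of $\calT(I)$, when they exist. These records follow in constant time from those of the two halves of $I$. So do the label of $I$ and the children of that label, when $I$ is a fork. A cell that slides takes its records along.

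At the end of an update, the only records that can be out of date belong to ancestors in $\calB$ of the cells that were moved or filled, or whose key was changed, including these cells themselves. We show that there are $\calO(K+\log n)$ such vertices.

First, $u$ consecutive filled cells of a row meet at most $u/K+2$ blocks, so they lie in a run of at most $2u+6S$ cells. The update advances at most four trips, and changes keys in $\calO(1)$ groups of $\calO(K)$ consecutive entries. Hence the cells concerned lie in $\calO(1)$ runs of $\calO(K)$ cells.

Second, the parents of a run of $t$ cells are at most $t/8+2$ consecutive filled cells, so they lie in a run of at most $t/4+6S+4$ cells. Summing over the rows, and then over the $r$ upper levels of $\calB$, a run of $t$ cells has $\calO(t+L+r)$ ancestors. Since $L+r=\calO(\log M)$, the desired bound follows.

We mark these ancestors by climbing from each cell concerned until we meet a marked vertex. We then recompute their records in post-order. This takes time $\calO(K+\log n)$.

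\paragraph{The search tree.} We list the pieces by exploring the trees $\calB$ of both scaffolds down to the segments of length $2^\ell$. This visits $\calO(N/2^\ell)=\calO(K)$ vertices. From the records of the pieces, the definition of induced trees gives the root of the search tree and the children of all keys of the crown, in time $\calO(p)$. If $\ell$ has just increased, we continue the exploration down to its previous value, which also visits $\calO(K)$ vertices.

Any other key whose children have changed is the label of a marked or explored fork, from which we read its new children. We write only those pointers of the search tree that differ from their previous value.

Finally, searching for the key takes time $\calO(\log n)$, and computing the parameters of a phase takes time $\calO(f(n)+\log n)$. At most three scaffolds exist at any time, each of size $\calO(n)$. This proves statement~\ref{st:time}, and hence $\mathsf{R}_1$.

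\begin{thebibliography}{99}\small

\bibitem{AVL62} G. M. Adel'son-Vel'skii and E. M. Landis. An algorithm for the organisation of information. \emph{Doklady Akademii Nauk SSSR}, 146:263--266, 1962.

\bibitem{A89} A. Andersson. Optimal bounds on the dictionary problem. In \emph{Symposium on Optimal Algorithms}, LNCS 401, pages 106--114, 1989.

\bibitem{AIKO90} A. Andersson, C. Icking, R. Klein and T. Ottmann. Binary search trees of almost optimal height. \emph{Acta Informatica}, 28:165--178, 1990.

\bibitem{AL90} A. Andersson and T. W. Lai. Fast updating of well-balanced trees. In \emph{SWAT}, LNCS 447, pages 111--121, 1990.

\bibitem{AL91} A. Andersson and T. W. Lai. Comparison-efficient and write-optimal searching and sorting. In \emph{International Symposium on Algorithms}, LNCS 557, pages 273--282, 1991.

\bibitem{AT07} A. Andersson and M. Thorup. Dynamic ordered sets with exponential search trees. \emph{Journal of the ACM}, 54(3), 2007.

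\bibitem{F96} R. Fagerberg. Binary search trees: How low can you go? In \emph{SWAT}, LNCS 1097, 1996.

\bibitem{F99} R. Fagerberg. The complexity of rebalancing a binary search tree. In \emph{FSTTCS}, LNCS 1738, 1999.

\bibitem{GILMN18} M. Golin, J. Iacono, S. Langerman, J. I. Munro and Y. Nekrich. Dynamic trees with almost-optimal access cost. In \emph{ESA}, 2018. arXiv:1806.10498.

\bibitem{GS78} L. J. Guibas and R. Sedgewick. A dichromatic framework for balanced trees. In \emph{FOCS}, pages 8--21, 1978.

\bibitem{LO88} C. Levcopoulos and M. H. Overmars. A balanced search tree with $O(1)$ worst-case update time. \emph{Acta Informatica}, 26:269--277, 1988.

\bibitem{MOS76} H. A. Maurer, T. Ottmann and H.-W. Six. Implementing dictionaries using binary trees of very small height. \emph{Information Processing Letters}, 5:11--14, 1976.

\bibitem{M68} D. R. Morrison. PATRICIA: Practical algorithm to retrieve information coded in alphanumeric. \emph{Journal of the ACM}, 15(4):514--534, 1968.

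\bibitem{O83} M. H. Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, 1983.

\bibitem{STK16} S. Sen, R. E. Tarjan and D. H. K. Kim. Deletion without rebalancing in binary search trees. \emph{ACM Transactions on Algorithms}, 12(4), 2016.

\bibitem{T83} R. E. Tarjan. Updating a balanced search tree in $O(1)$ rotations. \emph{Information Processing Letters}, 16:253--257, 1983.

\end{thebibliography}

\end{document}
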